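# Secondary Virasoro Reductions and the Linearization of W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madsen and Ragoucy used secondary quantum hamiltonian reductions to embed certain W-algebras into linear conformal algebras. Their method does not reach $so(n)$ for $n\ge7$ or any exceptional Lie algebra. We introduce a secondary reduction whose only constraint is a Virasoro field, and apply it to an arbitrary simple Lie algebra with a good grading. At every non-critical level, the W-algebra has a conformal linearization with non-negative spins if its weighted Dynkin diagram has a node labelled 2. The spins can be taken positive if some such node has no neighbour labelled 0. At all but finitely many levels, both conditions are also necessary. In particular we linearize all principal W-algebras, all W-algebras of even nilpotent elements, and all W-algebras of type A.

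## 1 Introduction

The operator products of a W-algebra are in general nonlinear in its generators. Krivonos and Sorin [3] found that $W_3$ becomes linear, after an invertible change of generators, once one field is added, and they asked whether this is a general phenomenon. Such an extension is called a *conformal linearization* when the linear algebra contains the Virasoro algebra. This requirement is the source of the difficulty. The primary hamiltonian reduction embeds every W-algebra into a linear algebra of currents and free fields [6, 7], but that algebra has no Virasoro generator.

Madsen and Ragoucy [1] gave a systematic construction. They obtained one W-algebra as a BRST reduction of another, and computed this secondary reduction on a subcomplex without antighosts. When that subcomplex is linear, it gives a conformal linearization with positive spins. This covers the partitions of $sl(N)$ with $\lambda_1\ge\lambda_2+2$, and a list of symplectic cases is announced in [1, 2]. In the orthogonal series only $so(5)$ and $so(6)$ are reached. Further examples appear in [4, 5]. Krivonos and Sorin [5] linearized the minimal W-algebras of $sl(N)$ using negative spins, and conjectured a procedure for other W-algebras of type A.

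The reduction isomorphism of [1] has since been extended considerably [8, 9, 10]. To our knowledge the linearization has not, and no criterion for its existence was known.

In this paper we determine which W-algebras have conformal linearizations with positive or non-negative spins. Let $\mathfrak g$ be a simple Lie algebra with a good grading for a nilpotent element $f\neq0$, and consider two conditions on the weighted Dynkin diagram of the grading:

- **(L0)** some node is labelled 2;
- **(L+)** some node labelled 2 has no neighbour labelled 0.

For every $k\ne-h^\vee$, condition (L0) gives a conformal linearization of $W^k(\mathfrak g,f)$ with non-negative spins, and (L+) gives one with positive spins. Outside a finite set of levels, the converse statements hold.

The method is to adjoin an independent Virasoro field $T$ to the primary complex and to impose the single constraint $T=\omega$, where $\omega$ is the conformal vector of the W-algebra. We solve this constraint for a current of spin 2 rather than for $T$. The reduced complex is then still linear, and it contains the conformal vector as a generator.

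Section 2 recalls the primary reduction. Section 3 constructs the secondary reduction (Theorem 1), and Section 4 applies it to linearization (Theorems 2 and 3). Section 5 proves the converse (Theorem 4). An appendix treats the classical limit needed there.

## 2 Linear Algebras and Primary Reduction: a Reminder

### 2.1 Linear algebras

We write $[a_\lambda b]=\sum_{n\ge0}\lambda^n a_{(n)}b/n!$. Juxtaposition denotes the normally ordered product.

A *linear algebra* is the enveloping vertex algebra $V(R)$ of a Lie conformal (super)algebra $R=(\mathbb C[\partial]\otimes X)\oplus\mathbb C1$. Here $X$ is finite-dimensional, and the central element $1$ is identified with the vacuum.

**Definition.** Let $W$ be a freely generated vertex algebra with conformal vector $\omega$. A *conformal linearization* of $W$ is a homomorphism $\iota:W\to V(R)$ into a bosonic linear algebra such that:

1. $T=\iota(\omega)$ lies in $X$, $T_{(0)}=\partial$, and $X$ has a basis of eigenvectors of $T_{(1)}$;
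2. $V(R)$ is freely generated by the images of the free generators of $W$, together with some elements of $X$, called the *extra fields*.

The eigenvalues in 1 are the *spins*. The linearization is *positive*, or *non-negative*, if all the spins are.

By condition 2, $\iota$ is injective and the change of generators is invertible.

For a vertex algebra $V$, put $\bar V=V/V_{(-2)}V$. For a linear algebra this is the (super)polynomial ring on $X$.

**Lemma 1.** *Let $V$ be a linear algebra with a weight grading in which all generators have non-negative weight. Let $y_i\in V$ be homogeneous elements whose classes are polynomial coordinates on $\bar V$. Then the monomials in the modes $y_{i\,(-n-1)}$, $n\ge0$, taken in any fixed order and applied to the vacuum, form a basis of $V$. Odd modes are not repeated.*

*Proof.* Filter $V$ by the number of derivatives [13]. The graded algebra is the free differential algebra on $X$, hence also on the $\bar y_i$. The filtration is finite in each weight. ∎

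### 2.2 The primary reduction

Let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be the eigenspace decomposition of $\mathrm{ad}\,x$, and let $0\neq f\in\mathfrak g_{-1}$. We assume the grading is *good*, that is, $[f,\mathfrak g_j]=\mathfrak g_{j-1}$ for $j\le\frac12$. Put $\mathfrak p=\mathfrak g_{\le0}$, and let $e_\alpha\in\mathfrak g_{j_\alpha}$ be a basis of $\mathfrak g_{>0}$. Throughout, $k\ne-h^\vee$.

We use the following results of Kac and Wakimoto [7, Sections 2 and 4]. The BRST complex of $W=W^k(\mathfrak g,f)$ has a closed conformal vector $L$. It contains a quasi-isomorphic subcomplex $(A,d)$, which is a linear algebra with these generators:

- currents $J^a$ of spin $1+j$, for $a\in\mathfrak g_{-j}\subset\mathfrak p$;
- a $\beta\gamma$-system $\Phi$ of spin $\frac12$, based on $\mathfrak g_{1/2}$;
- odd ghosts $\varphi^\alpha$ of spin $j_\alpha$ and ghost number 1.

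The currents satisfy

$$[J^a{}_\lambda J^{a'}]=J^{[a,a']}+\kappa(a,a')\lambda,\qquad [L_\lambda J^a]=(\partial+(1+j)\lambda)J^a+\ell(a)\lambda^2. \tag{2.1}$$

The forms $\kappa$ and $\ell$ are supported on $\mathfrak g_0$, where

$$\kappa(a,a')=k(a|a')+\mathrm{tr}_{\mathfrak g_{>0}}(\mathrm{ad}\,a\;\mathrm{ad}\,a'),\qquad \ell(a)=\tfrac12\mathrm{tr}_{\mathfrak g_{>0}}\mathrm{ad}\,a-(k+h^\vee)(x|a).$$

The fields $\Phi$ and $\varphi$ are primary. The currents act on the span of the ghosts through first order poles. All other brackets, apart from those of $\Phi$ with itself, vanish.

The differential is

$$dJ^a=\sum_\alpha\Big(([f,a]|e_\alpha)\varphi^\alpha+\varphi^\alpha\Phi_{[a,e_\alpha]}-\varphi^\alpha J^{[a,e_\alpha]}+\big(k(a|e_\alpha)+t_\alpha(a)\big)\partial\varphi^\alpha\Big). \tag{2.2}$$

The constants $t_\alpha(a)$ do not depend on $k$, and the arguments of $\Phi$ and $J$ are projected to $\mathfrak g_{1/2}$ and $\mathfrak p$. Also, $d\Phi$ is linear in the $\varphi^\alpha$ with $j_\alpha=\frac12$, and $d\varphi$ is quadratic in the ghosts.

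By [7, Theorem 4.1], the cohomology is $W=\ker d\subset A^0$, in ghost number zero only. It is freely generated by fields

$$w_a=J^a+(\text{differential polynomial in generators of lower spin}), \tag{2.3}$$

where $a$ runs over a homogeneous basis of $\mathfrak g^f$.

Let $\omega\in A^0$ represent the class of $L$. Since $A^0$ contains no nonzero exact element,

$$L_{(n)}w=\omega_{(n)}w\qquad(w\in W,\ n\ge0). \tag{2.4}$$

Moreover, $\omega$ has the form (2.3) with $a$ equal to

$$y=-f/(k+h^\vee).$$

To see this, pass to the quotient $\bar V$ of the full complex $V$. Set ghosts, antighosts and $\Phi$ to zero, and put $e_\alpha=-(f|e_\alpha)$. This kills exact elements and sends $J^a$ to $a$. It sends $L$ to $y$ plus a quadratic polynomial in $\mathfrak g_0$. We may therefore take $w_y=\omega$.

### 2.3 The two conditions

Choose simple roots with $\alpha(x)\ge0$. Their labels $2\alpha(x)$ lie in $\{0,1,2\}$ [11]. The $\mathfrak g_0$-module

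$$M=\mathfrak g_{-1}/[\mathfrak g_{-1/2},\mathfrak g_{-1/2}]$$

is the degree $-1$ part of the abelianization of $\mathfrak g_{<0}$. It is thus the sum of the irreducible modules of highest weight $-\alpha$, for the simple roots $\alpha$ labelled 2. Hence:

- (L0) holds if and only if $M\ne0$;
- (L+) holds if and only if $M$ has a one-dimensional quotient.

Since $[\mathfrak g_0,f]=\mathfrak g_{-1}$, the image of $y$ is nonzero in every nonzero quotient of $M$.

## 3 The Secondary Virasoro Reduction

### 3.1 The BRST operator

We work with any linear algebra $A$ of the shape described in Section 2.2. Its currents belong to a finite-dimensional Lie algebra $\mathfrak a$ graded by non-positive half-integers. They satisfy (2.1) for an invariant form $\kappa$ and a character $\ell$, both supported in degree zero. The $\beta\gamma$-systems have spins in $\{0,\frac12,1\}$, and the ghosts may be absent.

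Here $L$ only stands for the action given by (2.1), with the other generators primary. A direct check of the Jacobi identity shows that this action extends $A$ by a Virasoro generator of any central charge. The differential $d$, possibly zero, commutes with the $L_{(n)}$.

We make three assumptions.

- **(H1)** $W\subset A^0$ is a subalgebra with $dW=0$. It has a conformal vector $\omega$, of central charge $c_W$, satisfying (2.4).
- **(H2)** $\mathfrak a=\mathfrak a'\oplus\mathbb Ct$, where $\mathfrak a'$ is a graded subalgebra and $t$ has degree $-1$. Put $\tau=J^t$, and let $A'$ be generated by the currents of $\mathfrak a'$, the $\beta\gamma$-systems and the ghosts. Then $\omega-\tau\in A'$.
- **(H3)** For $a\in\mathfrak a'$ we have $dJ^a-\Psi(a)\tau\in A'$, where $\Psi(a)$ is a linear combination of ghosts. The other generators of $A'$ are sent into $A'$.

Adjoin to $A$ a Virasoro generator $T$ of central charge $c_W+26$, acting as $L$, with $dT=0$. By (2.4), the field

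$$S=T-\omega$$

commutes with $W$. It is a $d$-closed Virasoro field of central charge 26, and it will be our constraint.

Let $\Lambda$ be the $bc$-system of spins $(2,-1)$, with $[b_\lambda c]=1$ and $T_{gh}=-2b\partial c-(\partial b)c$. Let $\Omega$ be the tensor product of the extended algebra with $\Lambda$. Put

$$Q=(cS+bc\partial c)_{(0)},\qquad D=d+Q.$$

Then $D^2=0$ and $DW=0$. We also have

$$\hat S:=Db=S+T_{gh},\qquad \hat T:=T+T_{gh}=\omega+Db. \tag{3.1}$$

### 3.2 The reduced complex

Define a character $\chi$ of $\mathfrak a'$ by $[a,t]\equiv\chi(a)t \pmod{\mathfrak a'}$. It is supported in degree zero. For $a\in\mathfrak a'$ put

$$\eta(a)=\chi(a)c+\Psi(a),\qquad \hat J^a=J^a+b\,\eta(a).$$

The *hatted generators* are $\hat T$, the $\hat J^a$, the $\beta\gamma$ fields, the $\varphi^\alpha$ and $c$.

Let $B\subset\Omega$ be the subalgebra generated by $T$, $A'$, $b$ and $c$. Define

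$$\Gamma=\{z\in B:\ Dz\in B\}.$$

This is a subalgebra because $D$ is a derivation, and a subcomplex because $D^2=0$. The next statement is the analogue of Property 1 of [1], from which we take the idea of using $D^2=0$ to exclude antighosts.

**Property 1.** *The ordered monomials in the hatted generators form a basis of $\Gamma$, and the brackets of these generators are linear.*

*Proof.* Write $\equiv$ for congruence modulo $B$. For a generator $z$ of $A'$,

$$Qz=\sum_{n\ge0}\frac{\partial^nc}{n!}\,S_{(n)}z,\qquad S_{(n)}z\equiv-\tau_{(n)}z .$$

Thus $QJ^a\equiv\chi(a)c\tau$, and $Qz\equiv0$ for the other generators of $A'$. With (H3) this gives $DJ^a\equiv\eta(a)\tau$ and $D\eta(a)\equiv0$. Since $\hat S\equiv-\tau$, we get

$$D(b\,\eta(a))\equiv-\tau\,\eta(a)\equiv-\eta(a)\,\tau .$$

Hence $D\hat J^a\in B$. Also $D\hat T=0$ and $Dc=c\partial c$. So all hatted generators lie in $\Gamma$.

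Now apply Lemma 1, with weight equal to spin plus ghost number. The hatted generators and $b$ are coordinates on $\bar B$. Together with $\hat S$ they are coordinates on $\bar\Omega$, where $\hat S=T-\tau-(\omega-\tau)$. Therefore $\Omega$ has a basis

$$\hat S_I\,b_K\,Z, \tag{3.2}$$

where $\hat S_I$ and $b_K$ are monomials in creation modes and $Z$ is a monomial in the hatted generators. The elements with $I=\emptyset$ form a basis of $B$.

We have $[D,b_{(n)}]=\hat S_{(n)}$, and the commutator of a mode of $\hat S$ with a mode of $b$ is a mode of $b$. It follows that

$$D(b_KZ)\equiv\sum_{n\in K}\pm\,\hat S_{(n)}\,b_{K\setminus n}\,Z .$$

As $n$, $K$ and $Z$ vary, the terms on the right are distinct basis vectors outside $B$. So an element of $B$ lies in $\Gamma$ exactly when it involves only $K=\emptyset$. This proves the first claim.

Wick's theorem gives

$$[\hat J^a{}_\lambda\hat J^{a'}]=\hat J^{[a,a']}+\big(\kappa(a,a')+\chi(a)\chi(a')\big)\lambda+b\,\eta',$$

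with $\eta'$ a linear combination of $c$ and the $\varphi^\alpha$. All other terms in this identity have coefficients in $\Gamma$. Hence $b\,\eta'\in\Gamma$, which forces $\eta'=0$.

Next, $[T_{gh\,\lambda}\,bc]=(\partial+\lambda)bc+\frac32\lambda^2$. So $\hat T$ acts on $\hat J^a$ as in (2.1), with $\ell$ replaced by $\ell+\frac32\chi$. Finally, $[\hat J^a{}_\lambda c]=-\eta(a)$, the field $c$ is primary, and the remaining brackets are unchanged. ∎

### 3.3 Cohomology and generators

The creation modes of $\hat S$ and $b$ span an acyclic differential Lie superalgebra $\mathfrak n$. By (3.2), $\Omega\cong U(\mathfrak n)\otimes\Gamma$ as complexes. Symmetrization identifies $U(\mathfrak n)$ with the symmetric algebra of $\mathfrak n$, so its cohomology is $\mathbb C$. As in [6, 7], we obtain

$$\Omega=\Gamma\oplus\mathfrak n\Omega,\qquad H(\mathfrak n\Omega)=0 .$$

The complex $\Gamma$ has no elements of negative ghost number. We therefore get a homomorphism of vertex algebras

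$$\iota:\ W\longrightarrow H^0(\Omega)\cong H^0(\Gamma)\subset\Gamma^0 .$$

To compute $\iota(w)$, expand $w$ in the basis (3.2) and drop every term containing $\hat S$ or $b$. By (3.1), $\iota(\omega)=\hat T$.

Consider the ring $\bar\Omega/(\hat S,b,c,\varphi)$. Eliminating $T$ identifies it with $\overline{A^0}$, and eliminating $\tau$ identifies it with $\overline{\Gamma^0}$. In this ring $\iota(w)=w$ and $\hat J^a=J^a$. Coordinates on $\overline{A^0}$ thus give coordinates on $\overline{\Gamma^0}$, to which Lemma 1 applies.

Finally, suppose that the generators of $A$ have positive spin and that $H(A,d)=W$. Let $\mathrm{Vir}_{26}$ be the algebra generated by $S$. By Lemma 1, $\Omega\cong\mathrm{Vir}_{26}\otimes A\otimes\Lambda$ as a $d$-complex. Each spin subspace is finite-dimensional. Filtering by the ghost number of $\Lambda$ then shows that

$$(W\otimes\mathrm{Vir}_{26}\otimes\Lambda,\ Q)\longrightarrow(\Omega,D)$$

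is a quasi-isomorphism.

The spin operator of $\mathrm{Vir}_{26}\otimes\Lambda$ is $[Q,b_{(1)}]$, so its cohomology lies in spin zero. That subspace has the basis $1,\ \partial c,\ c\partial^2c,\ c\partial c\partial^2c$, and $Q\partial c=c\partial^2c$. One class remains in ghost number 0 and one in ghost number 3.

We collect these results.

**Theorem 1.** *Assume (H1)–(H3).*

1. *$\Gamma$ is a linear algebra, quasi-isomorphic to $\Omega$. Its part $\Gamma^0$ is generated by $\hat T$, the $\beta\gamma$-systems, and currents of $\mathfrak a'$ satisfying (2.1) with*
$$\hat\kappa=\kappa+\chi\otimes\chi,\qquad \hat\ell=\ell+\tfrac32\chi .$$
2. *There is a homomorphism $\iota:W\to\Gamma^0$ with $\iota(\omega)=\hat T$.*
3. *Suppose that homogeneous elements $w_i\in W$ and generators $z_j$ of $A'$ are coordinates on $\overline{A^0}$. Then the $\iota(w_i)$ and the $\hat z_j$ freely generate $\Gamma^0$.*
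4. *If the generators of $A$ have positive spin and $H(A,d)=W$, then $\iota$ is an isomorphism $W\cong H^0(\Gamma,D)$. The only other nonzero cohomology is a copy of $W$ in ghost number 3.*

## 4 Linearization of W-algebras

### 4.1 Positive spins

Assume (L+). Let $\alpha_*$ be a node labelled 2 with no neighbour labelled 0, and let $M_*$ be the corresponding one-dimensional quotient of $M$. Put

$$\mathfrak p'=\mathfrak g_0\oplus\mathfrak g_{-1/2}\oplus\ker(\mathfrak g_{-1}\to M_*)\oplus\mathfrak g_{<-1}.$$

This is a subalgebra, and $\mathfrak p=\mathfrak p'\oplus\mathbb Cy$.

We apply Theorem 1 to the primary complex, with $\mathfrak a'=\mathfrak p'$ and $t=y$. Assumption (H1) is (2.4). Assumption (H2) follows from $\omega=w_y$, and (H3) follows from (2.2). The character $\chi$ is the action of $\mathfrak g_0$ on $M_*$, namely $-\alpha_*$.

Since $\mathfrak p'+\mathfrak g^f=\mathfrak p$, we can choose a graded complement $\mathfrak m\subset\mathfrak p'$ to $\mathfrak g^f$ in $\mathfrak p$. By (2.3), the $w_a$, the currents of $\mathfrak m$ and the $\Phi$ are coordinates on $\overline{A^0}$. As $\dim\mathfrak g^f=\dim\mathfrak g_0+\dim\mathfrak g_{1/2}$, the last two families have $\dim\mathfrak g_{>0}$ members in total. We have proved:

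**Theorem 2.** *If (L+) holds, then for every $k\ne-h^\vee$ the algebra $W^k(\mathfrak g,f)$ has a positive conformal linearization with $\dim\mathfrak g_{>0}$ extra fields. The linear algebra is generated by $\hat T$, $\Phi$ and the currents of $\mathfrak p'$. The W-algebra is exactly the kernel of $D$ on it.*

### 4.2 Example: the principal W-algebras

For principal $f$ all labels are 2, so any simple root can serve as $\alpha_*$. The subalgebra $\mathfrak p'$ is the negative Borel subalgebra with the root $-\alpha_*$ removed. On the Cartan subalgebra,

$$\hat\kappa(a,a')=(k+h^\vee)(a|a')+\alpha_*(a)\alpha_*(a'),$$
$$\hat\ell(a)=\rho(a)-(k+h^\vee)(\rho^\vee|a)-\tfrac32\alpha_*(a).$$

For $G_2$, take $\alpha_*$ long. The linear algebra has generators $\hat T$, two Cartan currents, and five primary fields $K_2,\dots,K_6$, where $K_s$ has spin $s$. The $K_s$ correspond to the five remaining negative roots and carry their charges. Up to skew-symmetry, their nonzero mutual brackets are

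$$[K_{2\,\lambda}K_3]=K_4,\qquad [K_{2\,\lambda}K_4]=K_5,\qquad [K_{3\,\lambda}K_4]=K_6 .$$

The algebra $W(2,6)$ is generated by $\hat T$ and a field $K_6+\cdots$. The extra fields are the Cartan currents and $K_2,\dots,K_5$.

### 4.3 Non-negative spins

Assume only (L0). We first enlarge $A^0$ so that a suitable current $\tau$ appears. The construction is of Wakimoto type [15], on an affine chart of a projective space.

Choose a basis $m_0,\dots,m_n$ of $M$, with $m_0$ the class of $y$. Let $\mathcal Z$ be the $\beta\gamma$-system

$$[p_{r\,\lambda}z_s]=\delta_{rs},\qquad 0\le r,s\le n,$$

with $z_0$ inverted. Give $z_r$ spin 2 and $p_r$ spin $-1$. The fields $E_{rs}=z_rp_s$ are $gl(M)$ currents with $\kappa(a,a')=-\mathrm{tr}(aa')$ and $\ell=-\frac32\mathrm{tr}$. They act on the $z_r$ as $gl(M)$ acts on the $m_r$.

For $1\le i\le n$, consider the fields

$$\gamma_i=z_iz_0^{-1},\quad \beta_i=E_{0i},\quad u=\textstyle\sum_rE_{rr},\quad v=z_0^{-1}\partial z_0,\quad \tau=z_0 .$$

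Their spins are $0,1,1,1,2$. Up to skew-symmetry their nonzero brackets are

$$[\beta_{i\,\lambda}\gamma_j]=\delta_{ij},\quad [u_\lambda u]=-(n+1)\lambda,\quad [u_\lambda v]=\lambda,\quad [u_\lambda\tau]=\tau .$$

They are primary, except that $\ell(u)=-\frac32(n+1)$ and $\ell(v)=2$.

Let $F$ be the abstract linear algebra with these generators and brackets. Let $F_0$ be the subalgebra generated without $\tau$, and let $\pi:F\to\mathcal Z$ be the natural map. It commutes with the $L_{(m)}$.

**Lemma 2.** *The fields $E_{rs}$ and $z_r$ lift to fields of $F$ with the same brackets and the same Virasoro action. The $E_{rs}$ lift to $F_0$, while $z_0$ and $z_i$ lift to $\tau$ and $\gamma_i\tau$.*

*Proof.* Give $z_r$ degree 1 and $p_r$ degree $-1$. The elements of degree 0 and spin 1 in $\mathcal Z$ are spanned by fields $g(z)p_r$ and $g(z)\partial z_r$, with $g$ homogeneous.

Those of the second kind are the one-forms of degree zero. They are generated over $\mathbb C[\gamma]$ by the $\partial\gamma_i$ and $v$. Modulo these, those of the first kind are the vector fields of degree zero, which are generated by the $\beta_i$ and $u$. Hence $E_{rs}\in\pi(F_0)$.

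The algebra $F_0$ is a nondegenerate Heisenberg algebra tensored with a $\beta\gamma$-system. It is simple, so $\pi$ is injective on it. The lifts of the $E_{rs}$ therefore satisfy the required relations.

The part of $F$ linear in $\tau$ has spins at least 2. Its spin 2 subspace is $\mathbb C[\gamma]\tau$, on which $\pi$ is injective. This gives the brackets between the lifts of $E_{rs}$ and of the $z$'s. Finally, $\tau$ and the $\gamma_i\tau$ commute with each other and are primary of spin 2. ∎

There is a Lie algebra homomorphism $\mathfrak p\to gl(M)\ltimes M$. It is the natural map on $\mathfrak g_0$ and $\mathfrak g_{-1}$, and zero in the other degrees. By Lemma 2 it gives $\mathfrak p$-currents $\theta(a)\in F$, with $\theta(y)=\tau$.

Let $\tilde J^a$ be $\mathfrak p$-currents with forms $\kappa(a,a')+\mathrm{tr}_M(aa')$ and $\ell+\frac32\mathrm{tr}_M$. Let $\tilde A$ be generated by the $\tilde J^a$, by $\Phi$ and by $F$. The formulas

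$$J^a\mapsto\tilde J^a+\theta(a),\qquad\Phi\mapsto\Phi$$

define a homomorphism $A^0\to\tilde A$ commuting with the $L_{(m)}$. It is injective by Lemma 1.

We apply Theorem 1 to $\tilde A$, with no ghosts and $d=0$. We take $\mathfrak a'=\mathfrak p\oplus\mathbb Cu\oplus\mathbb Cv$, and $\tau$ as above. The images of the generators of spin less than 2 do not involve $\tau$. So the image of $\omega$ is $\tau$ plus an expression without $\tau$, and (H1)–(H3) hold.

Let $\mathfrak m$ be a graded complement to $\mathfrak g^f$ in $\mathfrak p$. We claim that the following are coordinates on the quotient $\bar V$ of $V=\tilde A$:

$$\text{the images of the } w_a,\qquad \tilde J^m\ (m\in\mathfrak m),\quad \tilde J^y,\quad \Phi,\quad \beta_i,\quad \gamma_i,\quad u,\quad v .$$

Their number is correct, so it suffices to show that they generate. Proceed by increasing spin. In spin 2, first recover $\tau$ from $w_y$. For every other $a$, recover $\tilde J^a$ from $w_a$ by (2.3). We have proved:

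**Theorem 3.** *If (L0) holds, then for every $k\ne-h^\vee$ the algebra $W^k(\mathfrak g,f)$ has a non-negative conformal linearization with $\dim\mathfrak g_{>0}+2\dim M+1$ extra fields.*

## 5 Necessity of the Conditions

Let $\iota:W^k(\mathfrak g,f)\to V(R)$ be a homomorphism into a bosonic linear algebra, satisfying condition 1 of the Definition with non-negative spins. Condition 2 will not be needed, and nothing is assumed about the dependence of $R$ on $k$.

### 5.1 A test module

**Lemma 3.** *There is a homomorphism from $R$ to the centreless Virasoro conformal algebra that sends $T$ to the standard generator and $1$ to $0$.*

*Proof.* The finite Lie conformal algebra $R/\mathbb C1$ contains $T$, so it is not solvable. By [12], its quotient by the radical is a direct sum of algebras $\mathrm{Vir}$, $\mathrm{Cur}\,\mathfrak s$ and $\mathrm{Vir}\ltimes\mathrm{Cur}\,\mathfrak s$, with $\mathfrak s$ semisimple.

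No zero mode of $\mathrm{Cur}\,\mathfrak s$ acts as $\partial$, so no summand is of the second kind. Hence $R$ maps onto $\mathrm{Vir}$. The image of $T$ is $q(\partial)$ times the generator, and $q\ne0$ because $T_{(0)}=\partial$. The Virasoro relation gives $q(-\lambda)q(\lambda+\partial)=q(\partial)$, so $q=1$. ∎

Let $N$ be the Virasoro Verma module of central charge 0 and highest weight 0, with generator $\nu_0$. By Lemma 3, $R$ acts diagonally on $V(R)\otimes N$, which thus becomes a $W$-module. Put $\nu=1\otimes\nu_0$.

For $w\in W$ of spin $\Delta$, call $w_{(n)}$ with $n\ge0$ an *annihilation mode* of *degree* $\Delta-n-1$. The quotient of our module by the submodule $V(R)\otimes N_{>0}$ is $V(R)$, and $\nu$ maps to the vacuum. So annihilation modes send $\nu$ into $V(R)\otimes N_{>0}$, whose spins are at least 1. Consequently:

- annihilation modes of degree less than 1 kill $\nu$;
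- those of degree 1 send $\nu$ into $V(R)_0\otimes N_1$.

The vector $\omega_{(0)}\nu=1\otimes L_{-1}\nu_0$ is nonzero. Choose a linear form $o$ on $V(R)_0\otimes N_1$ that equals 1 on it. For annihilation modes $\xi$ of degree 1 put $\psi(\xi)=o(\xi\nu)$. For $w$ of integer spin $\Delta\ge2$ write $\psi(w)=\psi(w_{(\Delta-2)})$. Then $\psi(\omega)=1$.

The form $\psi$ has the following properties, in which commutators are expanded by the commutator formula.

**(a)** For $w$ of integer spin $\Delta\ge1$, $\psi(\partial w)=-(\Delta-1)\psi(w)$, the right side being zero if $\Delta=1$.

**(b)** For $w,w'$ of positive spins $\Delta,\Delta'$ with integer sum, $\psi(ww')$ is a linear combination of the $\psi(w'_{(i)}w)$, $i\ge0$. The coefficients are integers depending only on $\Delta$ and $\Delta'$.

Indeed, $\Delta,\Delta'\ge1$, and for $n=\Delta+\Delta'-2$,

$$(ww')_{(n)}=\sum_{j\ge0}w_{(-j-1)}w'_{(n+j)}+\sum_{j\ge0}w'_{(n-j-1)}w_{(j)} .$$

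Each $w'_{(n+j)}$ has degree at most 0, so the first sum kills $\nu$. In the second sum only $j\le\Delta-2$ contributes. For such $j$, $w'_{(n-j-1)}$ is an annihilation mode of degree at most 0, so the product may be replaced by the commutator.

**(c)** $\psi([\xi,\xi'])=0$ for annihilation modes $\xi,\xi'$ of degree $\frac12$.

**(d)** If all spins of $R$ are positive and $\xi$ is an annihilation mode of degree 0, then the form $\xi'\mapsto\psi([\xi,\xi'])$ is proportional to $\psi$.

Indeed, $\xi\nu=0$, and $V(R)_0\otimes N_1$ is then a line preserved by $\xi$.

### 5.2 Passage to the classical limit

Put $\hbar=1/k$. Appendix A constructs a free $\mathbb C[\hbar]$-form $\mathcal W$ of the W-algebra, with generators $w_a$, in which all products $w_{(i)}w'$ with $i\ge0$ are divisible by $\hbar$.

Fix an integer $m$ at least twice the largest spin of a generator. Let $P$ be the sum of the subspaces of $\mathcal W$ of integer spin between 2 and $m$. It is free of finite rank. We impose the following equations on a linear form $\psi$ on the fibre of $P$ at $\hbar$:

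- (a) and (b), in spins at most $m$;
- (c) for modes of the generators, with the commutator divided by $\hbar$;
- in the positive case, (d) for modes of the generators, divided by $\hbar$ and written as the vanishing of $2\times2$ minors.

These equations are homogeneous in $\psi$ and polynomial in $\hbar$. Since projective space is complete, the set of $\hbar\in\mathbb C$ admitting a nonzero solution is Zariski closed. If homomorphisms $\iota$ exist for infinitely many $k$, there is therefore a nonzero solution at $\hbar=0$.

At $\hbar=0$, equation (b) says that $\psi$ kills products. Together with (a) and Lemma 4 of the appendix, this gives $\psi=\bar\psi\circ\sigma$ for a nonzero linear form $\bar\psi$ on $\mathfrak g_{-1}$.

By the same lemma, (c) says that $\bar\psi$ kills $[\mathfrak g_{-1/2},\mathfrak g_{-1/2}]$. Hence $M\ne0$. In the positive case, (d) says that $\ker\bar\psi$ is stable under $\mathfrak g_0$, so $M$ has a one-dimensional quotient. Combining this with Theorems 2 and 3, we obtain:

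**Theorem 4.** *For each simple $\mathfrak g$ and each good grading for $f\ne0$, there is a finite set of levels outside which:*

1. *$W^k(\mathfrak g,f)$ has a non-negative conformal linearization if and only if (L0) holds;*
2. *$W^k(\mathfrak g,f)$ has a positive conformal linearization if and only if (L+) holds.*

### 5.3 Consequences

In this subsection, existence holds for all $k\ne-h^\vee$, and non-existence for all but finitely many $k$.

**Even orbits.** An integer grading has only the labels 0 and 2, so it satisfies (L0). Theorem 3 thus applies to every nonzero even nilpotent element, and in particular to every distinguished one.

**Type A.** For a partition $\lambda$ of $N$, the eigenvalues of $x$ on $\mathbb C^N$ form rows of lengths $\lambda_i$ and step 1. The grading is good exactly when the intervals spanned by the rows are nested [11]. Aligning the rows on the left gives an integer grading. So every $W^k(sl(N),f)$ with $f\neq0$ has a non-negative conformal linearization. This gives the existence expected in [5], by a different construction.

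Condition (L+) means that there are simple eigenvalues $s$ and $s+1$ with no eigenvalue between them. They must belong to the first row, and the second row must lie on one side of $[s,s+1]$. This forces $\lambda_1\ge\lambda_2+2$. Conversely, under this inequality the left-aligned grading satisfies (L+). The type A condition of [1] is therefore optimal for positive spins.

**Minimal orbits.** For $\mathfrak g\ne sl(2)$, the Dynkin grading of the minimal orbit has no label 2. With the standard conformal vector, no linearization can have only non-negative spins. This explains the fields of spin $-\frac12$ in [5].

**A symplectic case.** For the regular subalgebra $sl(3)\subset sp(6)$, the only good grading has labels $0,2,0$. There is a non-negative linearization but no positive one. The remark in [1, Section 5] on simple subalgebras of $sp(2n)$ thus needs a restriction.

## 6 Conclusion

A single Virasoro constraint exchanges a current of spin 2 for the conformal vector and keeps all operator products linear. This extends the reduced complex and the linearization of [1] to every simple Lie algebra. Theorem 4 shows that, at all but finitely many levels, no other method gives further cases with positive or non-negative spins.

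Several questions remain open. We have not determined the exceptional levels in Theorem 4, nor which W-algebras without (L0) can be linearized using negative spins. We do not claim that the number of extra fields is minimal; for $W_N$, the construction of [1] uses $N-1$ fewer. Superalgebras are not treated here.

## Appendix A: The Classical Limit

Multiply each generator of the primary complex by $\hbar^\Delta$, where $\Delta$ is its spin, and keep the same names. By (2.1) and (2.2), we obtain a complex $A_\hbar$ over $\mathbb C[\hbar]$. All its brackets are divisible by $\hbar$, and its fibre at $\hbar=1/k$ is $A$. Put $\mathcal W=\ker d\subset A^0_\hbar$.

The proof of [7, Theorem 4.1] applies over $\mathbb C[\hbar]$, as follows. Filter $A_\hbar$ by giving a generator of spin $\Delta$, and its derivatives, the degree $\Delta-\frac12$. The graded differential keeps only the first term of (2.2) and the linear map $d\Phi$. It is induced by a surjection from the bosonic generators onto the ghosts, with kernel $\mathfrak g^f$, and it does not involve $\hbar$. Its cohomology is the free differential algebra on $\mathfrak g^f$, in ghost number zero.

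Hence $\mathcal W$ has a basis of ordered monomials in fields $w_a$ of the form (2.3). It specializes to $W^k(\mathfrak g,f)$ at $\hbar=1/k$. Since $\mathcal W$ is a kernel, $\mathcal W\cap\hbar A_\hbar=\hbar\mathcal W$. So the products $w_{(i)}w'$, $i\ge0$, are divisible by $\hbar$ in $\mathcal W$.

Dividing brackets by $\hbar$ makes $\mathcal W/\hbar\subset A^0_\hbar/\hbar$ an inclusion of Poisson vertex algebras. Their annihilation modes are the symbols $w_{(n)}$, $n\ge0$, subject to $(\partial w)_{(n)}=-n\,w_{(n-1)}$. They form Lie algebras under the commutator formula.

For a mode of degree at least 0, define $\sigma(w_{(n)})\in\mathfrak p$ as follows. Discard the terms of $w$ that are nonlinear or contain $\Phi$, and replace $J^a_{(m)}$ by $\delta_{m0}\,a$. The next lemma is a form of the vacuum-preserving algebra of Bowcock and Watts [14].

**Lemma 4.** *The map $\sigma$ is a Lie algebra homomorphism. It kills the modes of products of elements of positive spin, and sends degree $s$ into $\mathfrak g_{-s}$. The modes $(w_a)_{(n)}$, with $a\in\mathfrak g^f_{-j}$ and $0\le n\le j$, are sent to a basis of $\mathfrak p$.*

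*Proof.* Let $I$ be the positive spin part of $A^0_\hbar/\hbar$. If $z_{(m)}$ has degree at least 0, so does each $z_{(i)}$ with $i\le m$. These derivations preserve $I$, and hence $I^2$. By the commutator formula, the modes of $I^2$ form an ideal among the modes of degree at least 0.

The quotient is spanned by modes of the currents, since the annihilation modes of $\Phi$ have negative degree. It is a subalgebra of $\mathfrak p[t]$, and $\sigma$ is evaluation at $t=0$. This proves the first two sentences.

Write the part of $w_a$ linear in the currents as $\sum_i\partial^iJ^{a_i}$, with $a_0=a$ and $a_i\in\mathfrak g_{-j+i}$. Then

$$\sigma\big((w_a)_{(n)}\big)=(-1)^nn!\,a_n .$$

In $dw_a=0$, take the terms linear in the ghosts with $j_\alpha\ge1$. By (2.2) they give

$$[f,a_{i+1}]=-a_i\qquad(i+1\le j).$$

Since $[f,a_0]=0$, the $a_n$ form Jordan chains for $\mathrm{ad}\,f$ ending in a basis of $\mathfrak g^f$. They are therefore linearly independent. Their number in degree $-s$ is $\sum_{n\ge0}\dim\mathfrak g^f_{-s-n}$, which equals $\dim\mathfrak g_{-s}$ because the grading is good. ∎
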